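\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mN}{\mathsf{N}}
\newcommand{\mP}{\mathsf{P}}
\newcommand{\mQ}{\mathsf{Q}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\C}{\mathrm{\scriptscriptstyle C}}
\newcommand{\EA}{\mathrm{\scriptscriptstyle EA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\title{Extremal Gains in Shannon Capacity of Classical\\ Multiple Access Channels with Causal CSIT\\ from Entanglement Between the Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yao and Jafar showed that entanglement between the transmitters can multiply the sum capacity of a classical $K$-user multiple access channel with causal channel state information at the transmitters (CSIT) by $\Omega(2^K)$ with binary states, and by $\Omega(\sqrt{L}/\log^5 L)$ with three users and $L$-ary states. How large can this factor be? We determine its growth rate, with matching achievability and converse results. For a fixed output alphabet and unrestricted finite input alphabets, the largest gain is $(2L-1)^{(2+o(1))(K-1)}$ as $K+L\to\infty$. With binary states the base of the exponential is therefore exactly $9$, and every smaller base is reached with input alphabets that do not grow with $K$. For fixed $K\geq 2$ the largest gain is $\Theta(L^{2K-2})$, so two users suffice for an unbounded gain. If inputs, states and output are all binary, the largest gain is $\Theta(2^K)$, so the construction of Yao and Jafar is order-optimal in that class. Finally, for fixed $K\geq3$ and $L\geq 2$, the largest gain grows as $\Theta(\log q)$ in the output alphabet size $q$, and this last lower bound holds with strictly causal and with non-causal CSIT as well. Our schemes use entanglement only between pairs of transmitters.
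\end{abstract}
\newpage

\section{Introduction}
Shared entanglement does not increase the Shannon capacity of a classical point-to-point channel without state \cite{BSST}. In a network it can. Quek and Shor \cite{QS} and Leditzky et al.\ \cite{LALS} obtained capacity gains by building a non-local game into the channel law. For the multiple access channel (MAC) without state, the gains demonstrated in this way are a few percent \cite{SLSS}. With $K$ users they can never exceed a factor of $K$ \cite[Thm.~3]{YJ}, a limit that non-signaling assistance is now known to approach \cite{YJNS}.

Channel states change the situation. Following their work on the point-to-point channel \cite{YJp2p}, Yao and Jafar \cite{YJ} studied the MAC with causal channel state information at the transmitters (CSIT). They turned XOR games into additive channels with binary inputs and outputs. The Mermin game \cite{Mermin} gives a gain of $\Omega(2^K)$ with binary states. The games of Bri\"et and Vidick \cite{BV} give a gain of $\Omega(\sqrt L/\log^5L)$ for three users with $L$-ary states. For two users the gains in \cite{YJ} are constants. To our knowledge these are the largest gains known for transmitter-side entanglement, and no upper bound on the gain has been given for this model. This leaves the extremal question: what is the \emph{largest} gain that a MAC with causal CSIT can have?

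The main contribution of this work is to determine how that gain grows with the number of users $K$, the state alphabet size $L$, and the output alphabet size $q$ (Theorem \ref{thm:main}). For fixed $q$ it is
\begin{align}
(2L-1)^{(2+o(1))(K-1)} \qquad\text{as } K+L\to\infty .
\end{align}
For binary states and outputs this raises the base of the exponential from $2$ to $9$, and $9$ is optimal. For fixed $K$ the gain is $\Theta(L^{2K-2})$, which is $\Theta(L^2)$ for two users and $\Theta(L^4)$ for three. Our channels are not additive, and their input alphabets are finite but very large. Non-binary inputs cannot be avoided in the first of these improvements: when inputs, states and output are all binary, we show (Theorem \ref{thm:converse}) that no channel exceeds the $2^K$ of \cite{YJ} by more than an absolute constant factor.

The constructions rest on one two-player game. Entangled players win it almost surely on every pair of questions, whereas the pairs on which a classical strategy wins always form a forest. When every two of the $K$ users play this game, a classical strategy can win all the games on at most $K(L-1)+1$ of the $L^K$ state vectors. This already gives the right order in $L$. The right base in $K$ requires a second idea. The channel scores the inputs by an alternating sum over subsets of users, weighted so that the sum nearly cancels under every classical strategy. The matching converse combines a signed decomposition of quantum correlations, due to Loubenets \cite{Lou12}, with an estimate in Hellinger distance.

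The converse contains a factor $\log q$, which turns out to be necessary. We give a three-user channel with binary states on which entangled transmitters can describe their \emph{past} states to the receiver and classical transmitters cannot (Proposition \ref{prop:F}). Its gain is $\Omega(\log q)$ whether the CSIT is strictly causal, causal or non-causal. This answers, for unbounded gains, the question in \cite[Sec.~4]{YJ} about strictly causal and non-causal CSIT.

\section{Problem Formulation}
We use the model of \cite{YJ}.

\subsection{Basic definitions}
Let $[n]=\{1,\ldots,n\}$ and $[a:b]=\{a,\ldots,b\}$. Bold letters denote $K$-tuples, e.g., ${\bf s}=(s_1,\ldots,s_K)$. Entropy, mutual information and the divergence $D(\cdot\|\cdot)$ are in bits, and $H_b$ is the binary entropy function. The series $1-H_b(\frac{1+\beta}{2})=\frac1{\ln 2}\sum_{j\geq1}\frac{\beta^{2j}}{2j(2j-1)}$ has positive coefficients that sum to $1$. Hence
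\begin{align}\label{eq:Hb}
\frac{\beta^2}{2\ln2}\leq 1-H_b\Big(\frac{1+\beta}{2}\Big)\leq\beta^2,\qquad |\beta|\leq1 .
\end{align}

\subsection{$K$-user state-dependent multiple access channel}
A channel consists of finite alphabets $\mathcal X_k,\mathcal S_k,\mathcal Y$, a joint state distribution $\mP({\bf s})$, and a law $\mN(y\mid{\bf x},{\bf s})$. The channel is memoryless and the state vectors are i.i.d.\ over time. The components of a state vector may be dependent.

A \emph{box} is a conditional distribution $p({\bf x}\mid{\bf s})$. It is \emph{quantum} if $p({\bf x}\mid{\bf s})=\Tr[\rho\bigotimes_kF^{(k)}_{x_k|s_k}]$ for some state $\rho$ and POVMs $\{F^{(k)}_{x_k|s_k}\}_{x_k}$. It is \emph{non-signaling} if, for each $k$, $\sum_{x_k}p({\bf x}\mid{\bf s})$ does not depend on $s_k$. Quantum boxes are non-signaling. A \emph{strategy} is a tuple ${\bf t}$ of functions $t_k\colon\mathcal S_k\to\mathcal X_k$, as in \cite{Shannon}, and $\delta_{\bf t}$ is the deterministic box that it defines. The output distribution induced by a box is
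\begin{align}
\mQ_p(y)\triangleq\sum_{{\bf s},{\bf x}}\mP({\bf s})\,p({\bf x}\mid{\bf s})\,\mN(y\mid{\bf x},{\bf s}),\qquad \mQ_{\bf t}\triangleq\mQ_{\delta_{\bf t}} .
\end{align}

\subsection{Classical and entanglement-assisted coding schemes}
Transmitter $k$ holds a uniform message $W_k$, and the messages are independent. In a \emph{classical} scheme all parties share a random variable $J$, independent of the messages and states. The input $X_{k,i}$ at time $i\in[n]$ is a function of $(W_k,S_k^i,J)$, and the receiver decodes from $(Y^n,J)$. In an \emph{entanglement-assisted} (EA) scheme the transmitters share an arbitrary quantum state in advance. The input $X_{k,i}$ is the outcome of an instrument, chosen according to $(W_k,S_k^i,X_k^{i-1})$, that Transmitter $k$ applies to its own system. The receiver decodes from $Y^n$.

These definitions describe causal CSIT, which is our default. Replacing $S_k^i$ by $S_k^{i-1}$ gives strictly causal CSIT, and replacing it by $S_k^n$ gives non-causal CSIT.

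\subsection{Capacity and extremal gain}
Let $C^{\C}$ and $C^{\EA}$ be the suprema of the sum-rates achievable with vanishing probability of error by the two classes of schemes.
\begin{definition}[Extremal gain]
For $K,L,q\geq2$, $G(K,L,q)$ is the supremum of $C^{\EA}/C^{\C}$ over all $K$-user channels with $C^{\C}>0$, $|\mathcal S_k|\leq L$ for all $k$, and $|\mathcal Y|\leq q$.
\end{definition}

\section{Results}
\subsection{Extremal gain and converse}
\begin{theorem}[Extremal gain]\label{thm:main}
Let $K,L,q\geq2$.
\begin{enumerate}[label=(\alph*)]
\item For fixed $q$, $G(K,L,q)=(2L-1)^{(2+o(1))(K-1)}$ as $K+L\to\infty$. In particular, for every $L$,
\begin{align}
\lim_{K\to\infty}G(K,L,q)^{1/K}=(2L-1)^2 .
\end{align}
\item For fixed $K$ and $q$, $G(K,L,q)=\Theta(L^{2K-2})$ as $L\to\infty$.
\item For fixed $K\geq3$ and $L$, $G(K,L,q)=\Theta(\log q)$ as $q\to\infty$.
\end{enumerate}
\end{theorem}
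\noindent The proof is assembled in Section \ref{sec:assemble}. All three upper bounds come from the next theorem.

\begin{theorem}[Converse]\label{thm:converse}
Let $K,L,q\geq 2$. Every $K$-user channel with $|\mathcal S_k|\leq L$ and $|\mathcal Y|\leq q$ satisfies
\begin{align}\label{eq:conv1}
C^{\EA}\leq700\,(4+\ln q)\,(2L-1)^{2K-2}\,C^{\C}.
\end{align}
If all inputs and states are binary, then
\begin{align}\label{eq:conv2}
C^{\EA}\leq3500\,(4+\ln q)\,2^K\,C^{\C}.
\end{align}
\end{theorem}
\noindent The proof is given in Appendix \ref{app:converse}. The constants are not optimized. Note that $C^{\EA}>0$ implies $C^{\C}>0$, so the gains of the channels below are well defined.

\begin{remark}[Binary alphabets]
Channel B1 of \cite[Prop.~3]{YJ} has binary inputs, states and output. For $K\geq 3$ it has $C^{\EA}=1$ and $C^{\C}=1-H_b(\frac12+2^{-\lceil K/2\rceil})\leq2^{2-K}$. Together with \eqref{eq:conv2}, this shows that the extremal gain over all such binary channels is $\Theta(2^K)$.
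\end{remark}

We will use the following standard bound several times.
\begin{lemma}\label{lem:single}
For every distribution $\mR$ on $\mathcal Y$,
\begin{align}
C^{\C}\leq\max_{\bf t}D(\mQ_{\bf t}\|\mR),\qquad C^{\EA}\leq\sup_{p\ \mathrm{quantum}}D(\mQ_p\|\mR).
\end{align}
In particular, if $\mathcal Y=\{0,1\}$ and $|\E(-1)^Y|\leq\beta\leq 1$ under every strategy, then $C^{\C}\leq1-H_b(\frac{1+\beta}2)$.
\end{lemma}
\begin{proof}
Let $\Omega_i=({\bf W},J,{\bf S}^{i-1},{\bf X}^{i-1},Y^{i-1})$, with $J$ constant for an EA scheme. By Fano's inequality and the chain rule,
\begin{align*}
n\sum_kR_k-o(n)\leq I({\bf W};Y^n\mid J)\leq\sum_iI(\Omega_i;Y_i)\leq\sum_i\E\,D(\mP_{Y_i|\Omega_i}\|\mR).
\end{align*}
The state ${\bf S}_i$ is independent of $\Omega_i$. Given $\Omega_i$, a classical scheme applies a fixed strategy at time $i$. An EA scheme applies local POVMs, indexed by the current local states, to a post-measurement state that does not depend on ${\bf S}_i$. Thus $\mP_{Y_i|\Omega_i}$ equals some $\mQ_{\bf t}$ in the first case and some $\mQ_p$ with $p$ quantum in the second. For the last claim take $\mR$ uniform.
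\end{proof}

\subsection{A two-player game that classical players win only on forests}
\begin{lemma}[Forest game]\label{lem:forest}
For every $L\geq2$ and $\epsilon>0$ there are a finite answer set $\mathcal A$ and a winning set $\mathcal W\subseteq[L]\times\mathcal A\times[L]\times\mathcal A$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all functions $a,b\colon[L]\to\mathcal A$, the bipartite graph on two copies of $[L]$ with edge set $\{(s,s')\colon(s,a(s),s',b(s'))\in\mathcal W\}$ is a forest.
\item There is a finite-dimensional two-party quantum box that, for every pair of questions $(s,s')$, returns answers $(a,b)$ with $(s,a,s',b)\in\mathcal W$ with probability at least $1-\epsilon$.
\end{enumerate}
\end{lemma}
\noindent We call this the $(L,\epsilon)$ forest game. The proof is given in Appendix \ref{app:forest}. It runs one game for each cycle of the complete bipartite graph. The cycle games are versions of the many-outcome chained Bell tests of \cite{CGLMP,BKP}, with the same shifted Fourier measurements. Zohren, Reska, Gill and Westra \cite{ZRGW} proved that a test of this kind on a four-cycle can be passed with probability tending to one, and announced an extension to longer cycles. We give a self-contained proof for all even lengths.

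A set of users \emph{plays the forest game in pairs} if, for each pair $j<k$ in the set, the input $X_j$ contains a symbol $A_{jk}\in\mathcal A$ and the input $X_k$ contains a symbol $A_{kj}\in\mathcal A$. The pair \emph{passes} if $(S_j,A_{jk},S_k,A_{kj})\in\mathcal W$.

\subsection{Optimal gain in state alphabet size $L$ with a fixed number of users}
\begin{definition}[Channel D]
Let $K,L\geq2$ and $0<\epsilon<1/2$. The states are independent and uniform on $[L]$. All $K$ users play the $(L,\epsilon/K^2)$ forest game in pairs, and $X_1$ also contains a bit $U$. If every pair passes then $Y=U$. Otherwise $Y$ is an independent uniform bit.
\end{definition}

\begin{proposition}[Channel D]\label{prop:D}
Let $\omega\triangleq(K(L-1)+1)/L^K$. Channel D satisfies
\begin{align}
C^{\C}\leq1-H_b\Big(\frac{1+\omega}2\Big)\leq\omega^2,\qquad C^{\EA}\geq1-H_b(\epsilon).
\end{align}
Consequently $G(K,L,2)\geq\omega^{-2}\geq L^{2K-2}/K^2$.
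\end{proposition}
\begin{proof}
Suppose that each pair of users applies its own copy of the box in Lemma \ref{lem:forest}(ii) at each channel use. All pairs then pass with probability at least $1-\epsilon$, independently of $U$. So $U\to Y$ is a binary symmetric channel with crossover probability below $\epsilon$, and the bound on $C^{\EA}$ follows.

Now fix a strategy, and let $\mathcal T\subseteq[L]^K$ be the set of state vectors on which all pairs pass. Let $\mathcal V$ be the space of real functions on $\mathcal T$ of the form $\sum_kf_k(s_k)$. Then $\dim\mathcal V\leq K(L-1)+1$. For $j\neq k$, the projection of $\mathcal T$ onto coordinates $(j,k)$ is the edge set of a forest, by Lemma \ref{lem:forest}(i). Every function on the edges of this forest can be written as $f(s_j)+g(s_k)$: root each tree, and solve for the vertex values moving away from the root. Hence every product $f_j(s_j)f_k(s_k)$ lies in $\mathcal V$, and $\mathcal V$ is closed under multiplication. The indicator of a point of $\mathcal T$ is a product of indicators of single coordinates, so it lies in $\mathcal V$. Therefore
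\begin{align}
|\mathcal T|=\dim\mathcal V\leq K(L-1)+1 .
\end{align}
It follows that $|\E(-1)^Y|\leq|\mathcal T|/L^K\leq\omega$, even if $U$ depends on $S_1$. Lemma \ref{lem:single} and \eqref{eq:Hb} give the bound on $C^{\C}$. Letting $\epsilon\to0$ gives the bound on $G$.
\end{proof}
With binary states and small $\epsilon$, Channel D has gains exceeding $39$ for $K=5$ and $354$ for $K=7$. The corresponding values in \cite{YJ}, which uses binary inputs, are about $21.9$ and $88.5$.

\subsection{Optimal exponential gain in number of users $K$}
Channel D reaches the base $L^2$. To reach $(2L-1)^2$ we replace its pass/fail rule by a signed score. For an integer $T\geq2$, define the weights
\begin{align}\label{eq:w}
w(j)\triangleq\frac1T\sum_{i=0}^{T-1}(1-T^{-i})^j,\qquad j=0,1,2,\ldots,
\end{align}
where $0^0=1$. Thus $w(0)=1$ and $0\leq w(j)\leq1$.

\begin{definition}[Channel E]
The parameters are $K,L,T,n_0\geq2$ and $\epsilon>0$. The states are independent and uniform on $[L]$. The input of User $K$ is a bit $U$. Among the other users, form $b=\lfloor(K-1)/n_0\rfloor$ disjoint blocks of size $n_0$, and ignore any remaining users. Each block plays the $(L,\epsilon)$ forest game in pairs, except that a user may send a symbol $\perp$ in place of its answers. If $\mathcal I$ is the set of users in a block that do not send $\perp$, the score of the block is
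\begin{align}\label{eq:score}
\sigma\triangleq\sum_{\mathcal J\subseteq\mathcal I}\ \prod_{j\in\mathcal J}\big(-2L\,w(d_{\mathcal J}(j))\big),
\end{align}
where $d_{\mathcal J}(j)$ is the number of $k\in\mathcal J$, $k>j$, for which the pair $(j,k)$ does not pass. Note that $|\sigma|\leq\sigma_{\max}\triangleq(2L+1)^{n_0}$. Given the inputs and states, with block scores $\sigma_1,\ldots,\sigma_b$, the binary output satisfies
\begin{align}
\Pr(Y=U)=\frac12\Big(1+\prod_{l=1}^b\frac{\sigma_l}{\sigma_{\max}}\Big).
\end{align}
\end{definition}

\begin{proposition}[Channel E]\label{prop:E}
Let $L\geq2$ and $1<\theta<(2L-1)^2$. There are $T,n_0,\epsilon$, depending only on $L$ and $\theta$, such that for every $K\geq2$, Channel E satisfies
\begin{align}
C^{\EA}/C^{\C}\geq\tfrac12\,\theta^{K-n_0}.
\end{align}
In particular, the alphabet sizes do not depend on $K$.
\end{proposition}
\noindent The proof is given in Appendix \ref{app:E}. The idea is as follows. If all users of a block answer and all pairs pass, the score is $(1-2L)^{n_0}$. Classical users can make all pairs pass by answering on one state each and sending $\perp$ otherwise, but their expected score is then $(1-2)^{n_0}=\pm1$. The weights \eqref{eq:w} preserve this cancellation, up to a small exponential factor, for every other classical strategy. Unlike Channel D, Channel E has $C^{\EA}$ exponentially small in $K$.

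\begin{remark}[Robustness]\label{rem:robust}
Suppose that at each channel use each transmitter independently loses its share of the entanglement with probability $1-\gamma$, and knows when this happens. If $\gamma>1/L$, Proposition \ref{prop:E} remains true for every $1<\theta<(2L\gamma-1)^2$, with parameters that also depend on $\gamma$ (see Appendix \ref{app:E}). So an exponential gain survives any loss probability below $1/2$ with binary states, and any loss probability below $1$ with a suitable $L$.
\end{remark}

\begin{remark}[Bell inequalities]
Loubenets \cite{Lou12} bounded the quantum violation of any $K$-party Bell inequality with $L$ settings per party by $(2L-1)^{K-1}$. The score \eqref{eq:score} shows that the base $2L-1$ cannot be lowered. For two parties, the forest game has classical value at most $(2L-1)/L^2$, so it attains this bound within a factor of $4$. The best earlier two-party violation in terms of $L$ that we know of is $\Omega(\sqrt L/\log L)$ \cite{JP}, obtained with far fewer outcomes.
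\end{remark}

\subsection{Unbounded gain with three users and binary states}
In the next channel the message is masked by a state that its sender does not know. A rarely available side link can be used to describe that state afterwards, as in the block Markov schemes of Lapidoth and Steinberg \cite{LS}.

\begin{definition}[Channel F]
Let $r\geq4$. There are three users, and $(S_1,S_2,S_3)$ is uniform over the binary triples with $S_1\oplus S_2\oplus S_3=0$. Take the $(2^r,\frac12)$ forest game and label its questions by $\mathbb F_2^r$. The inputs are
\begin{align*}
X_1=(U,V_1,A_1),\qquad X_2=(V_2,A_2),\qquad X_3=V_3,
\end{align*}
with $U\in\{0,1\}$, $V_k\in\mathbb F_2^r$ and $A_k\in\mathcal A$. Let $\mathcal E$ be the event that $V_1+V_2+V_3=0$ and $(V_1,A_1,V_2,A_2)\in\mathcal W$. The output is $Y=(U\oplus S_2,Z)$. Here $Z=V_2$ if $\mathcal E$ occurs and an independent coin with success probability $4/r$ succeeds. Otherwise $Z$ is an erasure symbol. Thus $|\mathcal Y|=2^{r+1}+2$.
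\end{definition}

\begin{proposition}[Channel F]\label{prop:F}
For Channel F, $C^{\C}\leq72/r$ even with non-causal CSIT, and $C^{\EA}\geq1$ even with strictly causal CSIT.
\end{proposition}
\noindent The proof is given in Appendix \ref{app:F}. The side link resembles the lock channel of \cite{YJNS}, whose classical converse also uses the absence of four-cycles.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:assemble}
The upper bounds follow from \eqref{eq:conv1}, and Proposition \ref{prop:D} gives the lower bound in (b). For (c), use Proposition \ref{prop:F} with $r=\lfloor\log_2(q-2)\rfloor-1$, adding $K-3$ users with trivial alphabets.

For the lower bound in (a), every sequence with $K+L\to\infty$ has a subsequence along which $L$ is constant or $L\to\infty$, so it suffices to treat these two cases. If $L$ is constant, apply Proposition \ref{prop:E} with $\theta$ arbitrarily close to $(2L-1)^2$. If $L\to\infty$, Proposition \ref{prop:D} and $\log_2K\leq K-1$ give
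\begin{align*}
\frac{\log_2G(K,L,q)}{(2K-2)\log_2(2L-1)}\geq\frac{\log_2L-1}{\log_2(2L-1)}\to1 .\tag*{\qed}
\end{align*}

Table \ref{tab:summary} compares the results with those of \cite{YJ}.

\begin{table}[htbp]
\caption{Largest gain $C^{\EA}/C^{\C}$. All channels in \cite{YJ} have binary inputs. In the last column, inputs are unrestricted except in the first row.}\label{tab:summary}
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Class of channels & Lower bound \cite{YJ} & Extremal gain\\ \hline
$K$ users, binary inputs, states and output & $\Omega(2^K)$ & $\Theta(2^K)$\\ \hline
$K$ users, binary states and output & $\Omega(2^K)$ & $9^{(1+o(1))K}$\\ \hline
$2$ users, $L$-ary states, binary output & constant & $\Theta(L^2)$\\ \hline
$3$ users, $L$-ary states, binary output & $\Omega(\sqrt L/\log^5L)$ & $\Theta(L^4)$\\ \hline
$3$ users, binary states, $q$-ary output & constant & $\Theta(\log q)$\\ \hline
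\end{tabular}
\end{table}

\section{Conclusion}
The extremal gain from transmitter-side entanglement in a MAC with causal CSIT has base $(2L-1)^2$ in the number of users, order $L^{2K-2}$ in the state alphabet size and, for three or more users, order $\log q$ in the output alphabet size. Several questions remain. For fixed $L$ and $q$, our bounds differ by a factor that is subexponential in $K$. For two users, we do not know whether the gain stays bounded as $q$ grows with $L$ fixed. For three users with binary inputs, we do not improve the lower bound of \cite{YJ} in terms of $L$. Finally, we have made no attempt to minimize the input alphabets or the amount of entanglement, and the trade-off between these resources and the gain is open.

\appendix
\section{Proof of Theorem \ref{thm:converse}}\label{app:converse}
We need two lemmas. The first, for quantum boxes, is essentially due to Loubenets \cite{Lou12,Lou16}. We include short proofs.

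\begin{lemma}\label{lem:signed}
Every $k$-user non-signaling box with $|\mathcal S_j|\leq L$ can be written as $p=\sum_{\bf t}\mu({\bf t})\delta_{\bf t}$ with real coefficients satisfying $\|\mu\|_1\leq(2L-1)^{k-1}$. For a quantum box with binary inputs and states, one can take $\|\mu\|_1\leq2^{k/2}$.
\end{lemma}
\begin{proof}
For $k=1$, a box is a convex combination of strategies. Let $k>1$ and fix $x^*\in\mathcal X_k$. Let $t^*$ be the constant function $x^*$, and let $t^{s,a}$ equal $a$ at $s$ and $x^*$ elsewhere. Write $p(a\mid s)$ for the marginal of User $k$, $\bar p$ for the marginal box of the other users, and $p^{s,a}$ for their box conditioned on $(S_k,X_k)=(s,a)$, when $p(a\mid s)>0$. These boxes are non-signaling, and
\begin{align}
p=\sum_{s\in\mathcal S_k}\sum_{a}p(a\mid s)\;p^{s,a}\otimes\delta_{t^{s,a}}-(|\mathcal S_k|-1)\;\bar p\otimes\delta_{t^*}.
\end{align}
Indeed, at state $s_k$ the term $s=s_k$ equals $p$, and every other term of the outer sum equals $\bar p\otimes\delta_{t^*}$. The absolute values of the coefficients sum to at most $2L-1$, so the first claim follows by induction.

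For the second claim, label the inputs by $\pm1$. The two POVMs of a user are $\{\frac12(I\pm A)\}$ and $\{\frac12(I\pm B)\}$ for Hermitian contractions $A,B$. We have $A=\E\,\mathrm{sgn}(A-\tau I)$ for $\tau$ uniform on $[-1,1]$, with $\mathrm{sgn}(0)=1$, and likewise for $B$. By convexity we may therefore assume $A^2=B^2=I$. For $a,b=\pm1$, put
\begin{align}
M_{ab}=\tfrac12(aA+bB),\qquad F_{ab}=\tfrac12(M_{ab}+M_{ab}^2).
\end{align}
Then $\sum_bF_{ab}=\frac12(I+aA)$ and $\sum_aF_{ab}=\frac12(I+bB)$. Identifying a user's strategy with a pair $(a,b)$, we see that $\mu({\bf t})=\Tr[\rho\bigotimes_jF^{(j)}_{t_j}]$ represents $p$.

Since $\|M_{ab}\|\leq1$, we have $|F_{ab}|=\frac12|M_{ab}|(I+M_{ab})$. Using $M_{-a,-b}=-M_{ab}$ gives $\sum_{a,b}|F_{ab}|=|M_{1,1}|+|M_{1,-1}|$. The square of this operator is at most $2(M_{1,1}^2+M_{1,-1}^2)=2I$. Therefore $\|\mu\|_1\leq\Tr[\rho\bigotimes_j\sum_{t_j}|F^{(j)}_{t_j}|]\leq2^{k/2}$.
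\end{proof}

The second lemma is a standard comparison of divergence and Hellinger distance (see, e.g., \cite{BM}).
\begin{lemma}\label{lem:KL}
If $\mQ,\mR$ are distributions with $\mQ\leq\lambda\mR$ pointwise, then $D(\mQ\|\mR)\ln2\leq(2+\ln\lambda)\|\sqrt\mQ-\sqrt\mR\|_2^2$.
\end{lemma}
\begin{proof}
It suffices to show, for $v\geq0$, that
\begin{align*}
2v^2\ln v-v^2+1\leq\big(2+2\max\{\ln v,0\}\big)(v-1)^2,
\end{align*}
and then to average over $\mR$ with $v=\sqrt{\mQ/\mR}$. For $v\leq1$, the bound $2\ln v\leq(v-1)(3-v)$ shows that the right side minus the left side is at least $(v-1)^4$. For $v\geq1$, the bound $\ln v\leq(v-1)/\sqrt v$ shows that it is at least $(v-1)(\sqrt v-1)^2(3\sqrt v+2)/\sqrt v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
We may assume $|\mathcal Y|=q$. Let $\lambda_k$ be the applicable bound in Lemma \ref{lem:signed}, and put $\Lambda=\sum_{k=1}^K\lambda_k\geq K$ and $c=C^{\C}\ln2$. Fix a strategy ${\bf t}^0$ and write $\mQ_0=\mQ_{{\bf t}^0}$. Call two strategies \emph{neighbors} if they differ for at most one user.

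\medskip\noindent\emph{Step 1: neighbors have close output distributions.} Let ${\bf t},{\bf t}'$ be neighbors. The user for which they differ can signal by choosing uniformly between its two functions, while the others keep theirs. With $\beta_y=(\mQ_{\bf t}(y)-\mQ_{{\bf t}'}(y))/(\mQ_{\bf t}(y)+\mQ_{{\bf t}'}(y))$, and summing over the $y$ with nonzero denominator, the point-to-point coding theorem and \eqref{eq:Hb} give
\begin{align*}
c&\geq\ln2\sum_y\frac{\mQ_{\bf t}(y)+\mQ_{{\bf t}'}(y)}2\Big(1-H_b\Big(\frac{1+\beta_y}2\Big)\Big)\\
&\geq\frac14\sum_y\frac{(\mQ_{\bf t}(y)-\mQ_{{\bf t}'}(y))^2}{\mQ_{\bf t}(y)+\mQ_{{\bf t}'}(y)}\geq\frac14\big\|\sqrt{\mQ_{\bf t}}-\sqrt{\mQ_{{\bf t}'}}\big\|_2^2 .
\end{align*}
By the triangle inequality, $\|\sqrt{\mQ_{\bf t}}-\sqrt{\mQ_0}\|_2\leq2K\sqrt c$ for every ${\bf t}$.

\medskip\noindent\emph{Step 2: a quantum box is a combination of differences of neighbors.} Let $p$ be quantum. Let $p_k$ be the box in which Users $1,\ldots,k$ follow the marginal of $p$ and the others follow ${\bf t}^0$. Represent that marginal by coefficients $\mu_k$ as in Lemma \ref{lem:signed}. Summing out $x_k$ gives a representation of the marginal of the first $k-1$ users with the same coefficients. Hence
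\begin{align*}
p_k-p_{k-1}=\sum_{t_1,\ldots,t_k}\mu_k(t_1,\ldots,t_k)\big(\delta_{(t_1,\ldots,t_k,t^0_{k+1},\ldots,t^0_K)}-\delta_{(t_1,\ldots,t_{k-1},t_k^0,\ldots,t^0_K)}\big).
\end{align*}
Summing over $k$, we obtain neighbors ${\bf t}_\alpha,{\bf t}_\alpha'$ and real numbers $c_\alpha$ with
\begin{align}\label{eq:tele}
\mQ_p-\mQ_0=\sum_\alpha c_\alpha(\mQ_{{\bf t}_\alpha}-\mQ_{{\bf t}'_\alpha}),\qquad\sum_\alpha|c_\alpha|\leq\Lambda .
\end{align}

\medskip\noindent\emph{Step 3: $\mQ_p$ is close to $\mQ_0$.} Put $g_\alpha=\sqrt{\mQ_{{\bf t}_\alpha}}-\sqrt{\mQ_{{\bf t}'_\alpha}}$ and $e_\alpha=\sqrt{\mQ_{{\bf t}_\alpha}}+\sqrt{\mQ_{{\bf t}'_\alpha}}-2\sqrt{\mQ_0}$. By Step 1, $\|g_\alpha\|_2\leq2\sqrt c$ and $\|e_\alpha\|_2\leq4K\sqrt c$. Equation \eqref{eq:tele} becomes $\mQ_p-\mQ_0=2\sqrt{\mQ_0}\,g+e$, where $g=\sum c_\alpha g_\alpha$ and $e=\sum c_\alpha g_\alpha e_\alpha$ satisfy
\begin{align*}
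\|g\|_2\leq2\Lambda\sqrt c,\qquad\|e\|_1\leq8K\Lambda c\leq8\Lambda^2c .
\end{align*}
Let $u=|\sqrt{\mQ_p}-\sqrt{\mQ_0}|$. Wherever $u>0$, divide $|\mQ_p-\mQ_0|$ by $\sqrt{\mQ_p}+\sqrt{\mQ_0}\geq\max\{u,\sqrt{\mQ_0}\}$ to get $u\leq2|g|+|e|/u$. Hence $u\leq2|g|+\sqrt{|e|}$ everywhere, and $\|u\|_2\leq7\Lambda\sqrt c$. So for every quantum $p$,
\begin{align}
\big\|\sqrt{\mQ_p}-\sqrt{\mQ_0}\big\|_2^2\leq h\triangleq\min\{49\Lambda^2c,\,2\}.
\end{align}

\medskip\noindent\emph{Step 4: passing to divergence.} Let $\mR(y)=(\mQ_0(y)+h/q)/(1+h)$. Then $\mQ_p(y)\leq2\mQ_0(y)+2h\leq6q\,\mR(y)$. Also $\|\sqrt\mR-\sqrt{\mQ_0}\|_2^2\leq\|\mR-\mQ_0\|_1\leq2h$, so $\|\sqrt{\mQ_p}-\sqrt\mR\|_2^2\leq6h$. Lemmas \ref{lem:single} and \ref{lem:KL} give
\begin{align}
C^{\EA}\leq\frac{6h\,(2+\ln6q)}{\ln2}\leq294\,(4+\ln q)\,\Lambda^2\,C^{\C}.
\end{align}
In general $\Lambda\leq\frac32(2L-1)^{K-1}$, which proves \eqref{eq:conv1}. With binary inputs and states, $\Lambda\leq(2+\sqrt2)2^{K/2}$, which proves \eqref{eq:conv2}.
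\end{proof}

\section{Proof of Lemma \ref{lem:forest}}\label{app:forest}
Consider a cycle with vertices $0,1,\ldots,2\ell-1$, where $\ell\geq2$. The even vertices are questions for Alice and the odd vertices are questions for Bob. The answer to question $j$ is an element $c_j\in\mathbb Z_d$. Associate with the $2\ell$ edges the differences
\begin{align}
\kappa_j=c_{j+1}-c_j\quad(0\leq j\leq2\ell-2),\qquad\kappa_{2\ell-1}=c_0-c_{2\ell-1}-1 .
\end{align}
An edge \emph{passes} if its difference lies in $[0:\Delta]$ modulo $d$.

\begin{lemma}[Cycle game]\label{lem:cycle}
For all $\ell\geq2$ and $\epsilon>0$ there are $\Delta$ and $d$ such that no assignment of answers passes all edges, while a quantum strategy on $\mathbb C^d\otimes\mathbb C^d$ passes each edge with probability at least $1-\epsilon$.
\end{lemma}
\begin{proof}
We will take $d>2\ell\Delta+1$. Since $\sum_j\kappa_j=-1$ in $\mathbb Z_d$, no assignment passes all edges.

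For $\theta\in[0,2\pi]$ let $\phi(\theta)=e^{-\ii(\theta-\pi)/(2\ell)}$, so that $\phi(\theta)^{2\ell}=-e^{-\ii\theta}$. We first find a polynomial whose phase is close to $\phi$. For $0<\alpha<1/\ell$ and $0<\theta<2\pi$, let
\begin{align}
f(\theta)=(1-e^{\ii\theta})^{-\alpha}=\big(2\sin(\theta/2)\big)^{-\alpha}e^{-\ii\alpha(\theta-\pi)/2}.
\end{align}
Then $\big|f-|f|\phi\big|\leq\frac\pi2(\frac1\ell-\alpha)|f|$ pointwise. The Taylor coefficients of $(1-z)^{-\alpha}$ are $O(k^{\alpha-1})$. They are square summable because $\alpha<1/2$, so the Taylor polynomials, evaluated at $z=e^{\ii\theta}$, converge to $f$ in $L^2[0,2\pi]$. Taking $\alpha$ close to $1/\ell$ and then a high enough degree, we obtain $g(\theta)=\sum_{k=0}^\Delta g_ke^{\ii k\theta}$ with $\int\big|g-|g|\phi\big|^2<\epsilon\int|g|^2$. Both integrands are continuous on $[0,2\pi]$. So for some $d>2\ell\Delta+1$, with $\theta_l=2\pi l/d$,
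\begin{align}\label{eq:riemann}
\sum_{l=0}^{d-1}\big|g(\theta_l)-|g(\theta_l)|\phi(\theta_l)\big|^2<\epsilon\,\nu^2,\qquad\nu^2\triangleq\sum_{l=0}^{d-1}|g(\theta_l)|^2 .
\end{align}

The players share $\sum_l\psi_l\ket l\ket l$ with $\psi_l=|g(\theta_l)|/\nu$. On question $j$, Bob measures in the orthonormal basis
\begin{align}
\frac1{\sqrt d}\sum_le^{\ii c\theta_l}\phi(\theta_l)^{-j}\ket l,\qquad c\in\mathbb Z_d,
\end{align}
and Alice measures in the complex conjugate of this basis. If Alice has question $j$ and Bob has question $j'$, the amplitude of the answers $(c,c')$ is
\begin{align}
\frac1d\sum_l\psi_l\,\phi(\theta_l)^{j'-j}\,e^{-\ii(c'-c)\theta_l}.
\end{align}
Let $a(\kappa)=d^{-1/2}\sum_l\psi_l\phi(\theta_l)e^{-\ii\kappa\theta_l}$. On the edges of the cycle, $\sqrt d$ times the amplitude equals
\begin{align*}
\begin{cases}
a(c'-c),&j'=j+1,\\
\overline{a(c-c')},&j'=j-1,\\
-\overline{a(c-c'-1)},&(j,j')=(0,2\ell-1).
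\end{cases}
\end{align*}
In each case the argument of $a$ is the difference associated with the edge, and each value of it arises from $d$ pairs $(c,c')$. So on every edge the difference equals $\kappa$ with probability $|a(\kappa)|^2$. The discrete Fourier transform of $(g(\theta_l)/\nu)_l$ vanishes outside $[0:\Delta]$. Parseval's identity and \eqref{eq:riemann} therefore give $\sum_{\kappa\notin[0:\Delta]}|a(\kappa)|^2<\epsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forest}]
Let the complete bipartite graph on two copies of $[L]$ have $n_c$ cycles. Place on each cycle the game of Lemma \ref{lem:cycle} with error $\epsilon/n_c$. An answer in $\mathcal A$ consists of one answer for each of these games. Let $(s,a,s',b)\in\mathcal W$ if, for every cycle containing the edge $(s,s')$, the corresponding components of $a$ and $b$ pass that edge.

If the graph in (i) contained a cycle, the answers for that cycle would pass all its edges, which is impossible. For (ii), use an independent entangled state for each cycle. A player whose question is not on a given cycle answers $0$ for it. The union bound completes the proof.
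\end{proof}

\section{Proof of Proposition \ref{prop:E} and justification for Remark \ref{rem:robust}}\label{app:E}
\subsection{The classical score}
Number the users of a block $1,\ldots,n_0$, and fix a strategy. Form a graph whose vertices are the pairs $(k,s)$ with $t_k(s)\neq\perp$. The vertices of User $k$ form \emph{part} $k$. Join $(j,s)$ and $(k,s')$, $j\neq k$, if this pair of users passes when their states are $s$ and $s'$. By Lemma \ref{lem:forest}(i), no two parts together contain a four-cycle.

A \emph{transversal} is a set of vertices, possibly empty, with at most one vertex in each part. For a transversal $\mathcal C$ and $u\in\mathcal C$, let $d_{\mathcal C}(u)$ count the vertices of $\mathcal C$ that lie in later parts than $u$ and are not adjacent to $u$. For a set of vertices $V$, define
\begin{align}
\Phi(V)\triangleq\sum_{\text{transversals }\mathcal C\subseteq V}\ \prod_{u\in\mathcal C}\big(-2w(d_{\mathcal C}(u))\big).
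\end{align}
In \eqref{eq:score}, the factor $L^{|\mathcal J|}$ cancels the probability $L^{-|\mathcal J|}$ of the states of the users in $\mathcal J$. Thus $\E\,\sigma=\Phi(V)$ when $V$ is the whole vertex set.

\begin{lemma}\label{lem:cancel}
Let $f_0=\lceil2T^T\ln T\rceil$. For every set of vertices $V$,
\begin{align}
|\Phi(V)|\leq\beta^{\C}\triangleq(2L+1)^{f_0}\,e^{4Ln_0/T}.
\end{align}
\end{lemma}
\begin{proof}
Let $f(V)$ be the number of parts in which $V$ has at least two vertices. Put $\lambda=1-1/T$ and
\begin{align}
\Psi_k(V)\triangleq\Big(1+\frac{2L}T\Big)^{n_0-k+1}\lambda^{-|V|}\,(2L+1)^{\min\{f(V),f_0\}}.
\end{align}
We show by downward induction on $k$ that $|\Phi(V)|\leq\Psi_k(V)$ whenever $V$ lies in parts $k,\ldots,n_0$. The case $k=1$ proves the lemma, since $|V|\leq Ln_0$ and $\lambda^{-1}\leq e^{2/T}$. For $k=n_0+1$ we have $V=\emptyset$, and both sides equal $1$.

Let $k\leq n_0$. Let $V_0$ be the set of vertices of $V$ in part $k$, let $V'=V\setminus V_0$, and write $\Psi=\Psi_{k+1}(V')$. Since $f$ is monotone, the induction hypothesis gives
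\begin{align}\label{eq:IH}
|\Phi(V'\setminus Z)|\leq\lambda^{|Z|}\,\Psi\qquad\text{for all }Z\subseteq V'.
\end{align}
For $u\in V_0$, let $j_u$ be the number of non-neighbors of $u$ in $V'$. Form a random set $Z_u$ by choosing $i$ uniformly in $[0:T-1]$, and then including each of these non-neighbors independently with probability $T^{-i}$. A transversal in $V'$ that contains $j$ non-neighbors of $u$ avoids $Z_u$ with probability exactly $w(j)$. Grouping transversals by their vertex in part $k$, if any, we obtain
\begin{align}\label{eq:rec}
\Phi(V)=\Phi(V')-2\sum_{u\in V_0}\E\,\Phi(V'\setminus Z_u).
\end{align}
Given $i$, we have $\E\,\lambda^{|Z_u|}=(1-T^{-i-1})^{j_u}$ and $\Pr(Z_u=\emptyset)=(1-T^{-i})^{j_u}$. Averaging over $i$ gives two estimates. The first is a telescoping sum, valid for every $j_u$:
\begin{align}\label{eq:est1}
\E\big[\lambda^{|Z_u|}\mathbf 1_{Z_u\neq\emptyset}\big]=\frac1T\sum_{i=0}^{T-1}\Big((1-T^{-i-1})^{j_u}-(1-T^{-i})^{j_u}\Big)\leq\frac1T .
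\end{align}
The second holds when $j_u\geq f_0/2$:
\begin{align}\label{eq:est2}
\E\,\lambda^{|Z_u|}\leq(1-T^{-T})^{f_0/2}\leq\frac1T .
\end{align}
If $V_0=\emptyset$, the claim is immediate. Otherwise there are two cases.

\medskip\noindent{\bf Case I:} $|V_0|\geq2$ and $f(V')<f_0$. By \eqref{eq:IH} and \eqref{eq:rec}, $|\Phi(V)|\leq(2L+1)\Psi$. This is at most $\Psi_k(V)$, because $f(V)=f(V')+1\leq f_0$.

\medskip\noindent{\bf Case II:} $|V_0|=1$ or $f(V')\geq f_0$. Suppose that $u,u'\in V_0$ are distinct. Each part with two vertices in $V'$ contains a non-neighbor of $u$ or of $u'$ in $V'$, since otherwise there would be a four-cycle. Thus $j_u+j_{u'}\geq f(V')\geq f_0$. So there is $u_0\in V_0$ such that all other $u\in V_0$ have $j_u\geq f_0/2$. By \eqref{eq:IH} and \eqref{eq:est2}, these other vertices contribute at most $2(L-1)\Psi/T$ to \eqref{eq:rec} in absolute value.

The remaining terms of \eqref{eq:rec} equal $\E[\Phi(V')-2\Phi(V'\setminus Z_{u_0})]$. If $Z_{u_0}=\emptyset$, the expression in brackets is $-\Phi(V')$, of absolute value at most $\Psi$. Otherwise its absolute value is at most $(1+2\lambda^{|Z_{u_0}|})\Psi$. By \eqref{eq:est1}, these terms contribute at most $(1+2/T)\Psi$. In total, $|\Phi(V)|\leq(1+2L/T)\Psi\leq\Psi_k(V)$.
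\end{proof}

\subsection{The capacity gain}
We prove Proposition \ref{prop:E} and Remark \ref{rem:robust} together. The proposition is the case $\gamma=1$.

Under any strategy, $U$ and the block scores are independent, because they are functions of disjoint sets of independent states. So Lemma \ref{lem:cancel} gives $|\E(-1)^Y|\leq(\beta^{\C}/\sigma_{\max})^b$. By Lemma \ref{lem:single} and \eqref{eq:Hb},
\begin{align}
C^{\C}\leq(\beta^{\C}/\sigma_{\max})^{2b}.
\end{align}

In the EA scheme, each pair within a block uses its own copy of the box in Lemma \ref{lem:forest}(ii) at each channel use. A user that has lost its share sends $\perp$. Given $\mathcal I$, all pairs in $\mathcal I$ pass with probability at least $1-\binom{n_0}2\epsilon$, and in that event $\sigma=(1-2L)^{|\mathcal I|}$. Since $\E(1-2L)^{|\mathcal I|}=(1-2L\gamma)^{n_0}$,
\begin{align}
\big|\E\,\sigma-(1-2L\gamma)^{n_0}\big|\leq n_0^2\,\epsilon\,\sigma_{\max}.
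\end{align}
Given $n_0$, choose $\epsilon$ so small that $|\E\,\sigma|\geq\beta^{\EA}\triangleq\frac12(2L\gamma-1)^{n_0}$. The blocks are independent, so $U\to Y$ is a binary symmetric channel with bias at least $(\beta^{\EA}/\sigma_{\max})^b$ in absolute value. By \eqref{eq:Hb}, the ratio of its capacity to $C^{\C}$ is at least $\frac12(\beta^{\EA}/\beta^{\C})^{2b}$. Finally,
\begin{align}
(\beta^{\EA}/\beta^{\C})^{2/n_0}=(2L\gamma-1)^2\,e^{-8L/T}\,\big(2(2L+1)^{f_0}\big)^{-2/n_0}.
\end{align}
Since $f_0$ depends only on $T$, we can make this at least $\theta$ by taking first $T$ and then $n_0$ large. The gain is then at least $\frac12\theta^{bn_0}\geq\frac12\theta^{K-n_0}$. \hfill\qed

\section{Proof of Proposition \ref{prop:F}}\label{app:F}
\begin{proof}[Proof of EA achievability with strictly causal CSIT]
Use $B+1$ blocks of $n$ channel uses. In each of the first $B$ blocks, User 1 sends $n$ message bits uncoded through $U$. It suffices for the receiver to learn the states of User 2 in those blocks.

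Draw independent uniform matrices $\Gamma_1,\ldots,\Gamma_n\in\mathbb F_2^{r\times n}$ as part of the code. In every block but the first, at position $i$, User $k$ sends $V_k=\Gamma_i\tilde S_k$, where $\tilde S_k\in\mathbb F_2^n$ is its state sequence from the previous block. Then $V_1+V_2+V_3=0$. Users 1 and 2 obtain $A_1,A_2$ from a fresh copy of the box in Lemma \ref{lem:forest}(ii), with questions $V_1,V_2$. The remaining inputs are arbitrary.

Given the matrices and the states, the positions of a block are unerased independently, each with probability at least $2/r$. By random thinning, the set of unerased positions contains a set $\mathcal I$ that includes each position independently with probability exactly $2/r$. This set is independent of the matrices and the states. With probability tending to one, $|\mathcal I|\geq3n/(2r)$. Given such an $\mathcal I$, the probability that some nonzero $v\in\mathbb F_2^n$ has $\Gamma_iv=0$ for all $i\in\mathcal I$ is at most $2^n2^{-r|\mathcal I|}\leq2^{-n/2}$. If there is no such $v$, the received values $\Gamma_i\tilde S_2$ determine $\tilde S_2$.

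For fixed $B$, the probability of error averaged over the matrices thus tends to zero, and so it does for some deterministic choice. The rate is $B/(B+1)$, and $B$ is arbitrary.
\end{proof}

\begin{proof}[Proof of classical converse with non-causal CSIT]
Condition throughout on the shared randomness, so that $X_k^n$ is a function of $(W_k,S_k^n)$. These three pairs are pairwise independent, and hence so are the three inputs at any time.

Write $Y_i=(Y_i',Z_i)$. The sequence $S_2^n$ is uniform and independent of $({\bf W},U^n)$, so $Y'^n$ is independent of ${\bf W}$. Moreover, $Z_i$ is generated from ${\bf X}_i$ and an independent coin. Therefore
\begin{align}\label{eq:Fchain}
I({\bf W};Y^n)\leq I({\bf W},Y'^n;Z^n)\leq\sum_{i=1}^nI({\bf X}_i;Z_i)\leq\frac4r\sum_{i=1}^nH(\tilde Z_i),
\end{align}
where $\tilde Z_i$ equals $V_{2,i}$ if $\mathcal E$ occurs at time $i$, and is an erasure otherwise. The last step reveals the coin to the receiver. By Fano's inequality, it remains to show that $H(\tilde Z_i)\leq18$.

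Drop the index $i$, and let $\nu_k$ be the distribution of $V_k$. Bounding the entropy by the cross-entropy with the distribution that puts mass $\frac12$ on the erasure and $\frac12\nu_2(v)$ on $v$, we get
\begin{align}\label{eq:cross}
H(\tilde Z)\leq1+\E\Big[\mathbf 1_{\mathcal E}\log_2\frac1{\nu_2(V_2)}\Big].
\end{align}
We claim that for $0<\tau\leq1$,
\begin{align}\label{eq:tail}
\Pr\big(\mathcal E,\ \nu_2(V_2)\leq\tau^2\big)\leq\tau+(2\tau)^{1/4}.
\end{align}

Consider first the outcomes with $\nu_1(V_1)>\tau$. There are at most $1/\tau$ such values $v$ of $V_1$. For each of them, $\mathcal E$ requires $V_2=v+V_3$. Since $V_2$ and $V_3$ are independent, $\Pr(V_2=v+V_3,\ \nu_2(V_2)\leq\tau^2)\leq\tau^2$. These outcomes contribute at most $\tau$ to \eqref{eq:tail}.

For the other outcomes, let $\chi(X_1,X_2)$ be the indicator that $(V_1,A_1,V_2,A_2)\in\mathcal W$, $\nu_1(V_1)\leq\tau$ and $\nu_2(V_2)\leq\tau$. Let $X_1',X_2'$ be independent copies of the independent variables $X_1,X_2$. Two applications of the Cauchy--Schwarz inequality give
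\begin{align}
(\E\chi)^4\leq\E\big[\chi(X_1,X_2)\,\chi(X_1',X_2)\,\chi(X_1,X_2')\,\chi(X_1',X_2')\big].
\end{align}
If the product is nonzero, then $V_1=V_1'$ or $V_2=V_2'$, since otherwise we would have a four-cycle, contrary to Lemma \ref{lem:forest}(i). For $k=1,2$, $\Pr(V_k=V_k',\ \nu_k(V_k)\leq\tau)\leq\tau$. So $\E\chi\leq(2\tau)^{1/4}$, which proves \eqref{eq:tail}.

Putting $\tau=2^{-x/2}$ in \eqref{eq:tail} and integrating, we conclude from \eqref{eq:cross} that
\begin{align}
H(\tilde Z)\leq1+\int_0^\infty\big(2^{-x/2}+2^{1/4-x/8}\big)\,dx=1+\frac{2+8\cdot2^{1/4}}{\ln2}<18 .
\end{align}
With \eqref{eq:Fchain}, this gives $C^{\C}\leq72/r$.
\end{proof}

\end{document}
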